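\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rem}[equation]{Remark}
\newtheorem{dfn}[equation]{Definition}
\newcommand{\w}{\wedge}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\uhom}{\underline{\operatorname{Hom}}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
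\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cd}{cd}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Effectivity and fibrant resolutions of motivic Thom spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a motivic Thom spectrum over a perfect field. It need not be symmetric, and its supports may be singular and of any codimension. It is shown that the Garkusha--Neshitov bispectrum $M_E^{\G}(X)$ of twisted $E$-framed motives is always motivically fibrant after a local replacement, and that it represents $X_+\w E$ for all $X$ if and only if $E$ is effective. The spectrum it represents is computed in every case. This computation extends to arbitrary $T$-spectra and, with motivic replacements of the terms, to arbitrary fields. We also determine the exact level from which the resolution $C_*\Theta^\infty(E)^f$ is fibrant.
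\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Framed correspondences were invented by Voevodsky~\cite{Voe} as a means of describing stable motivic homotopy types geometrically. Garkusha and Panin~\cite{GP} used them to write down fibrant resolutions of suspension spectra of smooth varieties. Garkusha and Neshitov~\cite{GN} went on to treat $T$-spectra $E$ whose spaces are sequential colimits of sheaves $V_{n,i}/(V_{n,i}-Z_{n,i})$ with $V_{n,i}$ smooth. They introduced the $E$-framed motives $M_E(X)$ and the bispectrum
\[M_E^{\G}(X)=(M_E(X),M_E(X_+\w\Gm^{\w1}),M_E(X_+\w\Gm^{\w2}),\ldots).\]
Write $M_E^{\G}(X)_f$ for the result of taking stable local fibrant replacements of its terms. By their main theorem~\cite[1.3]{GN}, over a perfect field this is a fibrant resolution of $X_+\w E$ for smooth $X$, provided that:
\begin{itemize}
\item $E$ is a symmetric spectrum;
\item even permutations act on each $E_n$ by maps $\A^1$-homotopic to the identity;
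\item every $Z_{n,i}$ is smooth;
\item every $Z_{n,i}$ has codimension at least $n$, that is, the bounding constant $d$ is at most $1$.
\end{itemize}
For $d>1$ they apply this to $T^{d-1}\w E$ and take loops.

The purpose of this paper is to remove the first three conditions and to replace the fourth by one which is necessary and sufficient. The new condition depends only on the class of $E$ in $SH(k)$.

By a {\it Thom spectrum\/} we shall mean any $T$-spectrum whose spaces are filtered colimits, along arbitrary pointed maps, of sheaves $V/(V-Z)$ with $V$ smooth and $Z$ closed. Deleting from each $V$ occurring in $E_n$ the components of $Z$ of codimension less than $n+e$ gives a subspectrum $E^{\geq e}$ of $E$ (see Definition~\ref{filtration}). Let $f_eSH(k)$ be the localizing subcategory generated by the spectra $\Sigma_T^e\Sigma^\infty_TY_+$ with $Y$ smooth. The objects of $f_0SH(k)$ are called effective.

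The main result (see Theorem~\ref{main}) is the following.

\begin{thm}\label{A}
Let $k$ be a perfect field, $E$ a Thom spectrum and $X$ a simplicial sheaf, for instance a smooth variety.

$(1)$ The bispectrum $M_E^{\G}(X)_f$ is motivically fibrant and represents $X_+\w E^{\geq0}$.

$(2)$ It represents $X_+\w E$ for every $X$ if and only if $E$ is effective.

$(3)$ For $r\geq0$ the bispectrum $\Omega^r_{S^1\w\Gm^{\w1}}(M^{\G}_{T^r\w E}(X)_f)$ is motivically fibrant and represents $X_+\w E^{\geq-r}$. It represents $X_+\w E$ for every $X$ if and only if $E\in f_{-r}SH(k)$.
\end{thm}

Since $E=\colim_rE^{\geq-r}$, this also covers Thom spectra having no finite bounding constant.

The first assertion is a case of a theorem which has no hypothesis on $E$ or $k$. For an arbitrary $T$-spectrum we define an $E$-framed correspondence of level $n$ from $U$ to $X$ as a section of $X_+\w E_n$ over $\A^n_U$ with support finite over $U$. For Thom spectra this is the definition of~\cite{GN}. Let $E^\natural$ be the $T$-spectrum whose $n$th space is the homotopy colimit of all sheaves $V/(V-Z)$ of codimension at least $n$ mapping to $E_n$. We prove the following (see Theorem~\ref{general}).

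\begin{thm}\label{B}
Let $k$ be any field, $E$ any $T$-spectrum and $X$ any simplicial sheaf. After a motivic fibrant replacement of each of its $S^1$-spectra, the bispectrum $M_E^{\G}(X)$ is motivically fibrant and represents $X_+\w E^\natural$. If $k$ is perfect, stable local fibrant replacements suffice.
\end{thm}

Two further resolutions in~\cite[1.1, 1.2]{GN} are the $\PP^1$-spectra $C_*\Theta^\infty(E)^f$ and $C_*\Fr^E(S_T)^f$. They are shown there to be fibrant from level $\max(0,d)$. The next result (see Theorem~\ref{levels}) frees them of the same hypotheses and gives the optimal level for the first.

\begin{thm}\label{C}
Let $k$ be perfect, $E$ a Thom spectrum and $i\geq0$. The spectrum $C_*\Theta^\infty(E)^f$ is motivically fibrant starting from level $i$ if and only if $E\in f_{1-i}SH(k)$. In this case $C_*\Fr^E(S_T)^f$ is also motivically fibrant starting from level $i$, and both spectra represent $E$.
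\end{thm}

We do not use the cancellation theorem for framed motives. Instead we show that, $S^1$-stably, every finite stage of the colimit defining $M_E$ already has the right homotopy type (Theorem~\ref{loops}). This rests on a moving lemma, and on the fact that a cohomology theory defined only for nowhere dense supports extends to a motivic $S^1$-spectrum (Theorem~\ref{extension}). Effectivity is linked to codimension by the positivity of intersection multiplicities (Theorem~\ref{criterion}).

Throughout, $\Sm_k$ is the category of smooth separated schemes of finite type over a field $k$, and sheaves are Nisnevich sheaves. A motivic space is a pointed simplicial sheaf. We put $T=\A^1/(\A^1-0)$ and $\PP^{\w1}=(\PP^1,\infty)$, and $\Gm^{\w1}$ is the mapping cone of the unit $pt_+\to(\Gm)_+$. Presheaves are extended to pro-objects by filtered colimits. A Henselian local scheme means the Henselization of a smooth scheme at a point.

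We treat presheaves of spectra as an $\infty$-category, so their limits and colimits are homotopical. Sheaves of spectra are characterized by Nisnevich excision, and hence are closed under sectionwise colimits. Equivalences between them are detected on stalks. The $\A^1$-invariant ones form $SH_{S^1}(k)$, and $L$ denotes localization onto it. On sheaves of spectra $L$ is the Suslin complex $C_*$. The functor $\Omega_{\PP}=\uhom(\PP^{\w1},-)$ on $SH_{S^1}(k)$ preserves colimits.

\subsubsection*{Relations to other works}
Besides~\cite{GN}, the closest results are those of Druzhinin~\cite{Dr} and of Elmanto, Hoyois, Khan, Sosnilo and Yakerson~\cite{EHKSY}. The first resolves the suspension spectrum of $V/(V-Z)$ for $V$ smooth affine and $Z$ arbitrary. It does not treat desuspensions, which is what Thom spectra require. The second describes Thom spectra of virtual vector bundles of nonnegative rank by tangentially framed correspondences, and raises the problem of negative rank (see Example~\ref{quadric}). Framed motives over imperfect fields are studied in~\cite{Dr2,DKO,G2}.

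Our moving lemma follows the idea of quasi-finite correspondences from~\cite{GNP,Dr}. There the equations being moved belong to a given factor $T^n$, and here no such factor is available. Section~\ref{supports} is modelled on Levine's homotopy coniveau tower and his version of Chow's moving lemma~\cite{L1,L2}. He suggests in~\cite[\S2.1]{L1} that abstract spectra with supports might all come from presheaves of spectra. Theorem~\ref{extension} is a statement of this kind in codimension one. The reduction to connected supports in Corollary~\ref{linear} is as in~\cite{GNP,G1}.

\section{Preliminaries}

In this section we fix notation for Thom sheaves and describe the stalks of sheaves of correspondences.

\subsubsection*{Thom sheaves}

\begin{dfn}
A {\it pair\/} $(V,Z)$ consists of $V\in\Sm_k$ and a closed subset $Z$. Let $\cT_c$ be the category of the sheaves $V/(V-Z)$ such that all components of $Z$ have codimension at least $c$, with all pointed maps as morphisms. We take these categories small, with $-\w T$ mapping $\cT_c$ to $\cT_{c+1}$. A {\it Thom sheaf of codimension at least $c$\/} is a filtered colimit of objects of $\cT_c$. For $c=0$ we just say {\it Thom sheaf}. A {\it Thom spectrum\/} is a $T$-spectrum of Thom sheaves. A {\it chart\/} on $V$ is an \'etale map $V\to\A^N$.
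\end{dfn}

The objects of $\cT_0$ are finitely presented pointed sheaves. By Voevodsky's Lemma~\cite[Section~3]{GP}, a section of $V/(V-Z)$ over $U$ is a closed subset $S\subset U$, its support, together with the germ of a map $\phi\colon W\to V$ on an \'etale neighborhood of $S$ such that $\phi^{-1}(Z)=S$. In particular, supports commute with pullback.

We shall use Nagata's form of Noether normalization, which holds over any field. If $Y\subset\A^N$ is closed of codimension at least $n$, then after an automorphism of $\A^N$ the projection to the last $N-n$ coordinates is finite on $Y$.

\subsubsection*{Sections with finite support}

\begin{dfn}
For a pointed sheaf $F$ put
\[\Phi_nF(U)=\colim_S\Hom(\A^n_U/(\A^n_U-S),F),\]
where $S$ runs over the closed subsets of $\A^n_U$ finite over $U$. We apply $\Phi_n$ to motivic spaces degreewise. The spaces $\Phi_n(F\w S^m)$ form an $S^1$-spectrum $\Phi_n(F\w\Ss)$.
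\end{dfn}

Extension by the base point embeds $\Phi_nF$ in $\uhom(\PP^{\w n},F)$. If supports of sections of $F$ commute with pullback, this is an equality, because a closed subset of $(\PP^1)^n_U$ lying in $\A^n_U$ is finite over $U$. In that case supports of sections of $\Phi_nF$ commute with pullback too. So for a Thom sheaf $F$ one has
\[\Phi_nF=\uhom(\PP^{\w n},F),\qquad\Phi_1\Phi_nF=\Phi_{n+1}F.\]

Let $U$ be Henselian local with closed point $u$. For a closed point $z\in\A^n_u$, let $W_z$ be the Henselization of $\A^n_U$ at $z$. Let $F_z\subset F(W_z)$ consist of the sections which are trivial off a closed subset finite over $U$.

\begin{lem}\label{stalks}
$(1)$ $\Phi_nF(U)$ is the weak product $\prod'_zF_z$, that is, the set of families almost all of whose members are the base point.

$(2)$ The functor $F\mapsto F_z$ is a filtered colimit of functors $\Hom(P,-)$ with $P\in\cT_n$. It preserves wedges, and $(Y_+\w F)_z=Y(W_z)_+\w F_z$ for every sheaf $Y$.

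$(3)$ For $F=V/(V-Z)$, the elements of $F_z$ other than the base point are the maps $\phi\colon W_z\to V$ such that $\phi^{-1}(Z)$ meets the closed fiber exactly in $z$.
\end{lem}

\begin{proof}
A closed subset of $\A^n_U$ finite over $U$ is a finite disjoint union of Henselian local schemes, one for each point over $u$. Conversely, a closed subset of $W_z$ meeting the closed fiber only in $z$ is finite over $U$, as $U$ is Henselian. It embeds in $\A^n_U$ by Nakayama's lemma. Nisnevich excision now gives (1). A subset finite over the base has codimension at least $n$, whence the first part of (2). The remaining claims hold because evaluation at $W_z$ is a stalk functor.
\end{proof}

\begin{cor}\label{linear}
For a motivic space $A$, the stalk of $\Phi_n(A\w\Ss)$ at $U$ is $\bigoplus_z\Sigma^\infty A_z$. If $m\geq1$ and all $A_z$ are $(m-1)$-connected, the cofiber of $\Sigma^\infty\Phi_nA\to\Phi_n(A\w\Ss)$ has $2m$-connective stalks.
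\end{cor}

\begin{proof}
For $(m-1)$-connected pointed simplicial sets, the map from their wedge to their weak product has $(2m-1)$-connected cofiber. Apply this to the spaces $A_z\w S^m$ for the first claim and to the $A_z$ for the second.
\end{proof}

\section{The moving lemma}

Let $Z\subset Z'$ be closed subsets of $V\in\Sm_k$ and $F=V/(V-Z)$. Call a section $(S,W,\phi)$ of $\Phi_nF$ over $U$ {\it good\/} if $\phi^{-1}(Z')\to U$ is quasi-finite at every point of $S$. Good sections form a subsheaf $\Phi_n^{Z'}F$. Put $F_1=(V-Z)/(V-Z')$ and $F_2=V/(V-Z')$. By Lemma~\ref{stalks}, for Henselian local $U$,
\begin{equation}\label{goodstalk}
\Phi_n^{Z'}F(U)={\prod_z}'\,(F_2)_z/(F_1)_z.
\end{equation}

\begin{prop}\label{moving}
Suppose $V$ has a chart and $Z'$ has codimension at least $n$. Then $C_*\Phi_n^{Z'}F(U)\to C_*\Phi_nF(U)$ is a weak equivalence for every affine $U\in\Sm_k$.
\end{prop}

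\begin{proof}
We may assume $n>0$ and $Z'\ne\emptyset$. Let $e\colon V\to\A^N$ be a chart and $\overline Z$ the closure of $e(Z')$. Arrange that the projection $\rho$ to the last $N-n$ coordinates is finite on $\overline Z$.

Let $K\subset\Delta[M]$ be a subcomplex, $K'\subset K$ a subcomplex, and $K\to C_*\Phi_nF(U)$ a map sending $K'$ to good simplices. By simplicial approximation it is enough to deform every such map into the good simplices while keeping $K'$ good.

Put $B=U\times\Delta^M_k$. Each nondegenerate simplex $\sigma$ of $K$ gives a face $B_\sigma\subset B$ and a section $(S_\sigma,W_\sigma,\phi_\sigma)$ over $B_\sigma$. The union of the $S_\sigma$ in $\A^n_B$ is finite over $B$. Choose monic polynomials $p_i\in\mathcal O(B)[x_i]$ of positive degree vanishing on it, and put
\[\psi=(p_1^r,\ldots,p_n^r,0,\ldots,0)\colon\A^n_B\to\A^N.\]
Let $J_\sigma$ be the ideal on $W_\sigma$ generated by the pullback of the ideal of $Z$. For $r$ large, all $p_i^r$ lie in all $J_\sigma^2$.

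Form $W'_\sigma=(W_\sigma\times\A^1)\times_{\A^N}V$ using the map $e\phi_\sigma+t\psi$, and let $\phi'_\sigma$ be the projection to $V$. Over the subscheme defined by $J_\sigma^2$, the \'etale map $W'_\sigma\to W_\sigma\times\A^1$ has the section given by $\phi_\sigma$. Remove the rest of the preimage of that subscheme. Then $W'_\sigma$ is an \'etale neighborhood of $S_\sigma\times\A^1$ on which $\phi'_\sigma\equiv\phi_\sigma$ modulo $J_\sigma^2$. By Nakayama's lemma $\phi'_\sigma$ pulls the ideal of $Z$ back to $J_\sigma$ near $S_\sigma\times\A^1$. We obtain $H_\sigma\in\Phi_nF(B_\sigma\times\A^1)$ with support $S_\sigma\times\A^1$, equal to the given section at $t=0$. By uniqueness of \'etale lifts the $H_\sigma$ are compatible with faces. They therefore define a simplicial homotopy.

It remains to show that $H_\sigma$ is good over $t\ne0$ if $r$ is large. Indeed, the homotopy then ends in good simplices, and it is good for all $t$ when $\sigma\in K'$. The scheme
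\[Y=\{(w,y,t)\in W_\sigma\times\overline Z\times\Gm\mid\rho e\phi_\sigma(w)=\rho(y)\}\]
is quasi-finite over $\A^n\times B\times\Gm$. Neither $Y$ nor the functions $f_i=(y_i-e_i\phi_\sigma(w))/t$, $1\leq i\leq n$, depend on $r$. Let $C$ be a constant given by Lemma~\ref{height} for all $f_i$ and all $\sigma$.

Suppose that a geometric fiber of $(e\phi_\sigma+t\psi)^{-1}(\overline Z)$ over $B_\sigma\times\Gm$ contains a curve. Its generic point gives a point of $Y$ at which $f_i=p_i(x_i)^r$ and some $x_i$ is nonconstant. Since $p_i$ is monic,
\[r\deg x_i\leq\deg f_i\leq C\max_j\deg x_j\quad\text{for all }i.\]
This is impossible for $r>C$.
\end{proof}

\begin{cor}\label{connected}
If $k$ is perfect and $F$ is a Thom sheaf of codimension at least $n+1$, then $C_*\Phi_nF$ is locally connected.
\end{cor}

\begin{proof}
Let $F=V/(V-Z)$ and $s\in\Phi_nF(U)$ with $U$ Henselian local. Each germ $\phi\colon W_z\to V$ of $s$ factors through the Henselization $V^h_v$ at a point $v\in Z$. Since $k$ is perfect, $V_v^h\cong(\A^d_{k(v)})^h_0$. By Noether normalization we may arrange that the germ of $Z$ is finite over $Y=(\A^{d-1}_{k(v)})^h_0$. It is then closed in $\A^1_Y$ and misses $1\times Y$. Spread $Y$ out to a smooth $k$-scheme with a chart. Do this for each germ of $s$, equalize dimensions by multiplying by affine spaces, and take the disjoint union. We are reduced to the case where $V=\A^1\times Y$ has a chart and $Z$ is finite over $Y$ and misses $1\times Y$.

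Let $Z'$ be the preimage in $V$ of the image of $Z$ in $Y$. It has codimension at least $n$. By Proposition~\ref{moving} and~\eqref{goodstalk}, $s$ is connected to an element of the image of $\Phi_nF_2(U)$. The map $F_2\to F$ is $\A^1$-homotopic to the trivial map by $(x,y)\mapsto((1-t)x+t,y)$.
\end{proof}

\section{Spectra with supports}\label{supports}

In this section $k$ is infinite. Let $\cP$ be the category of pairs $(V,Z)$ with $Z$ nowhere dense. A morphism $(V,Z)\to(V',Z')$ is a map $f\colon V\to V'$ with $f^{-1}(Z')\subset Z$. For a presheaf $G$ on $\cP$ and $W$ \'etale or pro-\'etale over $V$, we abbreviate $G(W,Z\times_VW)$ to $G(W,Z)$. We call $G$ a sheaf if each $G(-,Z)$ is a sheaf on the small Nisnevich site of $V$. Sheafification is computed on these small sites.

\begin{dfn}
Let $\cS$ be the category of sheaves of spectra $G$ on $\cP$ with $G(V,\emptyset)=0$ for all $V$. We call $G\in\cS$ a {\it spectrum with supports\/} if
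\begin{enumerate}
\item $G(V,Z)\to G(V\times\A^1,Z\times\A^1)$ is an equivalence;
\item $G(V,Z)\to G(V,Z')\to G(V-Z,Z')$ is a fiber sequence for $Z\subset Z'$.
\end{enumerate}
The null-homotopy in (2) comes from $G(V-Z,Z)=0$.
\end{dfn}

Let $q\colon\cP\to\Sm_k$ forget $Z$, let $q_!$ be left Kan extension, and put $\iota G=Lq_!G$. Each $N\in SH_{S^1}(k)$ gives a spectrum with supports
\[N^\flat(V,Z)=\fib(N(V)\to N(V-Z)).\]
The functor $(V,Z)\mapsto V-Z$ is right adjoint to $U\mapsto(U,\emptyset)$. Hence the spectrum of maps from $G\in\cS$ to $(V,Z)\mapsto N(V-Z)$ vanishes, and
\[\Map(\iota G,N)\simeq\Map(G,q^*N)\simeq\Map(G,N^\flat).\]

\begin{thm}\label{extension}
For a spectrum with supports $G$, the unit $u\colon G\to(\iota G)^\flat$ is an equivalence.
\end{thm}

We prove this by constructing an extension of $G$ directly. For $(X,Z)\in\cP$, call a closed set $S\subset X\times\Delta^m_k$ {\it $Z$-admissible\/} if $S\cap(X\times v)\subset Z\times v$ for every vertex $v$. Such sets are nowhere dense. They are stable under finite unions, and under preimages by morphisms of pairs and cosimplicial operators. We thus get a presheaf on $\cP$,
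\[\Lambda(X,Z)=\bigl|\,m\mapsto\colim_{S\ Z\text{-admissible}}G(X\times\Delta_k^m,S)\,\bigr|.\]
The zero simplices give a map $G\to\Lambda$. For $Z\subset Z'$ there is a fiber sequence
\begin{equation}\label{loc}
G(X,Z)\to\Lambda(X,Z')\to\Lambda(X-Z,Z').
\end{equation}
Indeed, the $Z'$-admissible sets containing $Z\times\Delta_k^m$ are cofinal, and they correspond bijectively to the admissible sets over $X-Z$. Now apply (2) in each degree and then (1).

\begin{lem}\label{affine}
Let $K$ be $k$ or the function field of a smooth variety. For every nowhere dense closed $Z\subset\A^d_K$, the map $\Lambda(K,\emptyset)\to\Lambda(\A^d_K,Z)$ is an equivalence.
\end{lem}

\begin{proof}
A rational point $a\notin Z$ is a morphism of pairs splitting the projection. Let $h\colon\A^d_K\times\A^1\to\A^d_K$ be the linear homotopy from the identity to $a$. A monotone map $[m]\to[1]$ gives a linear function $\theta\colon\Delta^m_k\to\A^1$, and hence an endomorphism $(x,t)\mapsto(h(x,\theta(t)),t)$ of $\A^d_K\times\Delta^m_k$. Over each vertex it is either the identity or the constant map $a$. So it pulls admissible sets back to admissible sets. These endomorphisms form the required simplicial homotopy.
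\end{proof}

\begin{lem}\label{chow}
For $(X,Z)\in\cP$, the map $\Lambda(-,\emptyset)\to\Lambda(-,Z)$ is an equivalence on the Zariski stalks of $X$.
\end{lem}

\begin{proof}
Assume that $X$ is affine and irreducible of dimension $d$, and let $x\in Z$. Let $\widehat\Delta^m_x$ be the semilocalization of $X\times\Delta^m_k$ at the points $(x,v)$, with $v$ a vertex. Put
\[Q(Z_1)=\bigl|\,m\mapsto\colim_{S\ Z_1\text{-admissible}}G(\widehat\Delta^m_x,S)\,\bigr|,\qquad Q_x(Z)=\colim_{Z'}Q(Z\cup Z'),\]
where $Z'$ runs over the closed subsets not containing $x$. A closed set misses all $(x,v)$ exactly when it is $Z'$-admissible for some such $Z'$. By (2), $Q_x(Z)$ is therefore the colimit of the cofibers of $\Lambda(X,Z')\to\Lambda(X,Z\cup Z')$. By~\eqref{loc} it is the stalk at $x$ of the cofiber in question. Lemma~\ref{affine} shows that it vanishes when $X=\A^d$.

In general, it suffices to show that $Q(Z_1)\to Q_x(Z)$ is null for each $Z_1=Z\cup Z'$. By Lemma~\ref{projection} there is a finite map $\pi\colon X\to\A^d$, \'etale at $x$, such that $y=\pi(x)$ satisfies $k(y)=k(x)$ and $Z_1\cap\pi^{-1}(y)=\{x\}$.

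Let $S$ be $Z_1$-admissible. Its fiber over $(y,v)$ is empty or is the reduced point $(x,v)$. Hence the part of $S$ over $\widehat\Delta^m_y$ is $S\cap\widehat\Delta^m_x$, and by Nakayama's lemma it embeds in $\widehat\Delta^m_y$ as a closed subscheme. As $\pi$ is \'etale at $x$, it is open and closed in $\pi^{-1}(\pi S)\cap\widehat\Delta^m_x$. The complement contains none of the points $(x,v)$, so it is empty. Excision gives
\[G(\widehat\Delta^m_y,\pi S)\xrightarrow{\ \sim\ }G(\widehat\Delta^m_x,S).\]
The same argument shows that $\pi^{-1}(\pi Z)=Z$ near $x$.

The operation $S\mapsto\pi S$ commutes with preimages under cosimplicial operators. Moreover $\pi S$ is $(\pi Z\cup\pi Z')$-admissible, and $y\notin\pi Z'$. So our map factors as
\[Q(Z_1)\xleftarrow{\ \sim\ }\bigl|\colim_SG(\widehat\Delta^\bullet_y,\pi S)\bigr|\to Q_y(\pi Z)\xrightarrow{\pi^*}Q_x(Z),\]
and $Q_y(\pi Z)=0$.
\end{proof}

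\begin{proof}[Proof of Theorem~\ref{extension}]
Let $\lambda$ be the sheaf on $\Sm_k$ associated with $X\mapsto\Lambda(X,\emptyset)$. By Lemma~\ref{chow} the natural map from $q^*\lambda$ to the sheafification of $\Lambda$ is an equivalence. So $G\to\Lambda$ yields a map $G\to q^*\lambda$, or equivalently $\eta\colon G\to\lambda^\flat$.

On each small site put $\Lambda'(X)=\colim_Z\Lambda(X,Z)$, the colimit over all nowhere dense closed $Z$. It takes finite disjoint unions to products. By~\eqref{loc} the fiber of $\Lambda'(X)\to\Lambda'(X-Z)$ is $G(X,Z)$, which satisfies excision. Hence $\Lambda'$ is a sheaf, and Lemma~\ref{chow} identifies it with $\lambda$. Thus $\eta$ is an equivalence.

By (1), the cofiber of $\lambda\to\lambda(-\times\A^1)$ is therefore unchanged when a nowhere dense closed set is removed. It vanishes on function fields by Lemma~\ref{affine}. So it vanishes, and $\lambda\in SH_{S^1}(k)$. By adjunction there is $a\colon\iota G\to\lambda$ with $a^\flat u\simeq\eta$.

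The unit gives maps $G(X\times\Delta_k^m,S)\to\iota G(X\times\Delta_k^m)$. As $\iota G$ is $\A^1$-invariant, they define $\Lambda\to q^*\iota G$ extending the unit. Restricting to pairs $(X,\emptyset)$ and sheafifying, we obtain $b\colon\lambda\to\iota G$ with $b^\flat\eta\simeq u$. Then $(ba)^\flat u\simeq u$, so $ba$ is the identity. It follows that $\eta^{-1}a^\flat$ is a two-sided inverse of $u$.
\end{proof}

\section{Loop spectra of Thom sheaves}

For a motivic space $A$, the evaluation maps $\Phi_n(A\w S^m)\w\PP^{\w n}\to A\w S^m$ give by adjunction a map
\[\alpha_n(A)\colon L\Phi_n(A\w\Ss)\to\Omega_\PP^nL\Sigma^\infty A.\]
The aim of this section is to prove the following.

\begin{thm}\label{loops}
Let $k$ be any field. Suppose that in each simplicial degree $A$ is a Thom sheaf of codimension at least $n$. Then $\alpha_n(A)$ is an equivalence.
\end{thm}

In the next two statements $k$ is infinite. For $G\in\cS$ put $\Phi G(U)=\colim_SG(\A^1_U,S)$, with $S$ finite over $U$. For $N\in SH_{S^1}(k)$, excision identifies $N^\flat(\A^1_U,S)$ with $N^\flat(\PP^1_U,S)$, whence a map $\Phi N^\flat\to\Omega_\PP N$. Composing with the unit gives
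\[\alpha_G\colon L\Phi G\to\Omega_\PP\iota G.\]

For a pointed sheaf $F$ put $F^\flat(V,Z)=\Hom(V/(V-Z),F)$, and let $[F]\in\cS$ be the sheafification of $\Sigma^\infty F^\flat$. The sheafification of $F^\flat\w S^m$ is $(F\w S^m)^\flat$, so there is a natural map $\Phi_1(F\w\Ss)\to\Phi[F]$. It is a local equivalence, since both stalks are $\bigoplus_z\Sigma^\infty F_z$. Under this equivalence $\alpha_1(F)$ is $\alpha_{[F]}$ followed by $\Omega_\PP$ of the canonical map $\iota[F]\to L\Sigma^\infty F$.

\begin{prop}\label{one}
The map $\alpha_G$ is an equivalence for every $G\in\cS$.
\end{prop}

\begin{proof}
First let $G$ be a spectrum with supports. By Theorem~\ref{extension} we must show that $\Phi N^\flat\to\Omega_\PP N$ is a motivic equivalence for $N=\iota G$. The sets $\PP^1_U-S$ are exactly the open neighborhoods of $\infty\times U$. So it suffices that restriction to infinity,
\[\colim_SN(\PP^1_U-S)\to N(U),\]
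be an $\A^1$-homotopy equivalence of presheaves in $U$. The homotopy is given by $y\mapsto ty$, where $y$ is the coordinate at infinity.

Next, for $(V,Z)\in\cP$ the sheaf $(V/(V-Z))^\flat$ is the quotient of the sheaf represented by $(V,Z)$ by the one represented by $(V-Z,\emptyset)$. Hence $[V/(V-Z)]$ corepresents evaluation at $(V,Z)$ on $\cS$. Spectra with supports are therefore the local objects for the maps
\[[\A^1_+\w F]\to[F],\qquad[F_2]/[F_1]\to[F],\]
where $F,F_1,F_2$ are as in~\eqref{goodstalk} and $Z'$ is nowhere dense. Conditions (1) and (2) are Zariski local on $V$, so we may require that $V$ have a chart.

The functors $\iota$ and $L\Phi$ preserve colimits. The first inverts these maps, because every $N^\flat$ is local. So does the second. It takes the first map to an $\A^1$-homotopy equivalence. By~\eqref{goodstalk} it takes the other to the map of spectra formed by the inclusions $\Phi_1^{Z'}(F\w S^m)\subset\Phi_1(F\w S^m)$. These are motivic equivalences by Proposition~\ref{moving}, applied in each degree to a disjoint union of copies of $V$. We may thus replace $G$ by its localization, which is the case already treated.
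\end{proof}

The following lemma allows us to iterate.

\begin{lem}\label{generic}
Suppose $V$ has a chart and $F=V/(V-Z)\in\cT_{j+1}$. Put $F'=\Phi_jF$. Then $\iota[F']\to L\Sigma^\infty F'$ is an equivalence.
\end{lem}

\begin{proof}
We show that the map of presheaves of spaces $q_!F'^\flat\to F'$ is a local equivalence. Base points cause no difficulty, since $q$ preserves the final object.

Let $e\colon V\to\A^N$ be a chart. For $U$ Henselian local, let $\widetilde U$ be the Henselization of $U\times\A^N$ at $(u,0)$, and let $\epsilon\colon\widetilde U\to\A^N$ be the projection. A section $s\in F'(U)$ is a finite family of germs $\phi\colon W_z\to V$. Each $e\phi+\epsilon$ lifts uniquely to a germ $\widetilde\phi$ over $\widetilde U$ extending $\phi$. By Lemma~\ref{stalks} these germs form $\widetilde s\in F'(\widetilde U)$ extending $s$. The map $\widetilde\phi$ is flat, so $\widetilde\phi^{-1}(Z)$ has codimension greater than $j$ in $\A^j_{\widetilde U}$. Hence the support of $\widetilde s$ is nowhere dense in $\widetilde U$. The construction is natural for local morphisms of Henselian local schemes.

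The fiber of $q_!F'^\flat(U)\to F'(U)$ over $s$ is the classifying space of the category $I$ of quadruples $(Y,S,f,t)$. Here $(Y,S)\in\cP$, $f\colon U\to Y$, $t\in F'^\flat(Y,S)$ and $f^*t=s$. Enlarge $I$ to $I'$ by also allowing $Y$ to be Henselian local. Each new object is a pro-object of $I$, so the category of its maps to objects of $I$ is cofiltered. By Quillen's Theorem~A, $I\to I'$ is a weak equivalence.

For $(Y,S,f,t)\in I$, let $Y^h$ be the Henselization of $Y$ at $f(u)$. There is a natural zigzag in $I'$,
\[(Y,S,t)\leftarrow(Y^h,S,t)\to(\widetilde{Y^h},\operatorname{supp}\widetilde t,\widetilde t\,)\leftarrow(\widetilde U,\operatorname{supp}\widetilde s,\widetilde s\,).\]
The arrows are morphisms of pairs because supports commute with pullback. The last term does not depend on the object of $I$. Thus $I'$ is nonempty and the weak equivalence $I\to I'$ is null-homotopic. So $I$ is contractible.
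\end{proof}

\begin{proof}[Proof of Theorem~\ref{loops}]
Both sides commute with realizations and filtered colimits. By Lemma~\ref{stalks} and Corollary~\ref{linear}, both commute with $-\w S^1$ and satisfy Mayer--Vietoris for open covers of $V$. So it suffices to treat $F=V/(V-Z)\in\cT_n$, where $V$ has a chart.

Suppose $k$ is infinite. We use induction on $n$, the case $n=0$ being trivial. Put $A=F\w S^m$ with $m\geq1$. For a motivic space $B$, let $\beta_j(B)\colon L\Sigma^\infty\Phi_jB\to\Omega^j_\PP L\Sigma^\infty B$ be adjoint to evaluation. It is the map of Corollary~\ref{linear} followed by $\alpha_j(B)$, and
\[\beta_n(A)=\Omega_\PP\beta_{n-1}(A)\circ\beta_1(\Phi_{n-1}A).\]
Now $\alpha_{n-1}(A)$ is an equivalence by induction. So is $\alpha_1(\Phi_{n-1}A)$, by Proposition~\ref{one} and Lemma~\ref{generic} applied in each simplicial degree. All spaces $A_z$ are $(m-1)$-connected, and so are the spaces $(\Phi_{n-1}A)_z$, which are weak products of such. By Corollary~\ref{linear}, the cofibers of $\beta_{n-1}(A)$, of $\beta_1(\Phi_{n-1}A)$ and of $L\Sigma^\infty\Phi_nA\to L\Phi_n(A\w\Ss)$ have the form $LN$, where $N$ is a sheaf with $2m$-connective stalks.

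Nisnevich cohomological dimension is bounded by dimension. Hence $N(U\times\Delta^l_k)$ is $(2m-\dim U-l)$-connective, and the skeletal filtration shows that $LN(U)$ is $(2m-\dim U)$-connective. Consequently the cofiber of $\alpha_n(A)$ has $(2m-1-\dim U)$-connective sections over $U$. It is the $m$-fold suspension of the cofiber of $\alpha_n(F)$. As $m$ is arbitrary, the latter vanishes.

If $k$ is finite, let $N$ be the cofiber of $\alpha_n(F)$. Its formation commutes with the essentially smooth base change to $k(t)$. So a class in $\pi_*N(U)=\pi_*N(U\times\A^1)$ dies after removing finitely many fibers $U\times x$. By excision it is a sum of classes, each supported on one fiber. Each of these restricts to zero on $U\times0$ or on $U\times1$, and so is zero by homotopy invariance.
\end{proof}

\section{$E$-framed motives of arbitrary $T$-spectra}

In this section we pass to the colimit over the level and prove Theorem~\ref{B}.

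\begin{dfn}
For a $T$-spectrum $E$ and a motivic space $\cX$ put
\[\Fr^E(\cX)=\colim_n\Phi_n(\cX\w E_n),\qquad M_E(\cX)=C_*\Fr^E(\cX\w\Ss).\]
The transition maps smash with the tautological section of $T$ over $\A^1$ and apply the bonding map. For a simplicial sheaf $X$ we write $M_E(X)$ for $M_E(X_+)$. The assembly maps $M_E(\cX)\w\mathcal Y\to M_E(\cX\w\mathcal Y)$ make the spectra $M_E(X_+\w\Gm^{\w j})$ into the bispectrum $M_E^\G(X)$.
\end{dfn}

\begin{dfn}
For a pointed sheaf $F$ put
\[F^{(c)}=\hocolim_{(P\to F)\in\cT_c/F}P.\]
Explicitly, its sheaf of $m$-simplices is the wedge of the $P_0$ over all chains $P_0\to\cdots\to P_m\to F$ with $P_l\in\cT_c$. For a motivic space we apply this degreewise and take the diagonal. Smashing with $T$ gives maps $F^{(c)}\w T\to(F\w T)^{(c+1)}$. Hence the spaces $E_n^{(n)}$ form a $T$-spectrum $E^\natural$ with a map $E^\natural\to E$.
\end{dfn}

\begin{lem}\label{resolution}
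For every motivic space $F$ and simplicial sheaf $Y$, the map $\Phi_n(Y_+\w F^{(n)})\to\Phi_n(Y_+\w F)$ is a local equivalence.
\end{lem}

\begin{proof}
We may assume $F$ is a pointed sheaf. By Lemma~\ref{stalks} it suffices to show that $(F^{(n)})_z\to F_z$ is a weak equivalence. By the same lemma this is a filtered colimit of maps
\[\hocolim_{P\to F}\Hom(P',P)\to\Hom(P',F),\qquad P'\in\cT_n.\]
The index category has an initial object, so the pointed and unpointed homotopy colimits agree. The fiber of the unpointed one over $g\colon P'\to F$ is the nerve of the category of factorizations of $g$. This category also has an initial object.
\end{proof}

We shall need the strict homotopy invariance theorem of Garkusha and Panin~\cite[1.1]{GP2}, completed in~\cite{DP} for characteristic $2$ and in~\cite{DKO} for finite fields. It says that, over a perfect field, the sheaf associated with an $\A^1$-invariant quasi-stable radditive framed presheaf of Abelian groups has $\A^1$-invariant cohomology. The next lemma applies it in the same way as~\cite{GP,GN}.

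\begin{lem}\label{strict}
If $k$ is perfect, then $M_E(\cX)_f$ is $\A^1$-invariant for all $E$ and $\cX$.
\end{lem}

\begin{proof}
The spectrum $M_E(\cX)$ is built by realizations and sequential colimits from spectra
\[R=\colim_mC_*\Phi_{l+m}(F\w\Ss\w T^m),\]
with $F$ a pointed sheaf. Colimits of $\A^1$-invariant sheaves of spectra are $\A^1$-invariant, so it suffices to treat $R$.

A framed correspondence of level $r$ acts on $R$ by composition, its $r$ coordinates and $r$ equations being inserted in front of the last $m$. This commutes with the transition maps. The presheaves $\pi_*R$ are thus framed, and they are radditive and $\A^1$-invariant. The action of the standard correspondence $\sigma_U$ of level one differs from the transition map by a cyclic permutation of $m+1$ coordinates and $m+1$ equations. For even $m$ this permutation is a product of elementary matrices, so its actions on $\A^{m+1}$ and $T^{m+1}$ are joined to the identity through linear automorphisms. Hence $\sigma_U$ acts as the identity, and $\pi_*R$ is quasi-stable. The theorem just recalled and the descent spectral sequence finish the proof.
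\end{proof}

\begin{thm}\label{general}
For every field $k$, $T$-spectrum $E$ and simplicial sheaf $X$, the bispectrum $(LM_E(X_+\w\Gm^{\w j}))_{j\geq0}$ is motivically fibrant and represents $X_+\w E^\natural$. If $k$ is perfect, it is $M^\G_E(X)_f$.
\end{thm}

\begin{proof}
In each simplicial degree, $X_+\w\Gm^{\w j}\w S^m$ is a sheaf with a disjoint base point. By Lemma~\ref{resolution} we may therefore replace $E$ by $E^\natural$. By Lemma~\ref{stalks} we may replace $X$ by a locally equivalent simplicial sheaf whose terms are disjoint unions of smooth schemes. Put $\cX_j=X_+\w\Gm^{\w j}$. Now $\cX_j\w E_n$ is degreewise a Thom sheaf of codimension at least $n$.

Let $\omega\colon SH(k)\to SH_{S^1}(k)$ be right adjoint to $\Gm$-stabilization. Regard $SH(k)$ as the category of $\PP^1$-spectra in $SH_{S^1}(k)$. Since $\Omega_\PP$ preserves filtered colimits, the usual formula for spectrification (cf.~\cite[Section~4]{H}) gives
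\[\omega(\cX\w E)=\colim_n\Omega_\PP^nL\Sigma^\infty(\cX\w E_n).\]
The maps $\alpha_n$ are adjoint to evaluation, so they commute with transition maps and assembly maps. They yield
\begin{equation}\label{alpha}
\alpha\colon LM_E(\cX)\to\omega(\cX\w E),
\end{equation}
and hence a map of bispectra $(LM_E(\cX_j))_j\to(\omega(\cX_j\w E))_j$. The target is the fibrant bispectrum representing $X_+\w E$. The map is an equivalence for each $j$ by Theorem~\ref{loops}. The last assertion is Lemma~\ref{strict}.
\end{proof}

\section{Effective Thom spectra}

We now identify $E^\natural$ for Thom spectra and decide when it is equivalent to $E$. From here on $k$ is perfect.

\begin{dfn}\label{filtration}
For a Thom sheaf $F$, let $F^{\geq c}\subset F$ be the subsheaf generated by the images of all maps $P\to F$ with $P\in\cT_c$. For a Thom spectrum $E$ and $e\in\Z$, the sheaves $E_n^{\geq n+e}$ form a subspectrum $E^{\geq e}$.
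\end{dfn}

\begin{lem}\label{codim}
For $F=V/(V-Z)$ one has $F^{\geq c}=(V-Z^{<c})/(V-Z)$, where $Z^{<c}$ is the union of the components of $Z$ of codimension less than $c$. For a Thom spectrum $E$, the map $E^\natural\to E$ induces a levelwise local equivalence $E^\natural\to E^{\geq0}$.
\end{lem}

\begin{proof}
A map from an object of $\cT_c$ to $F$ is given by some $\phi\colon W\to V$ with $\phi^{-1}(Z)$ of codimension at least $c$. Since $V$ is smooth, each component of $\phi^{-1}(Z^{<c})$ has codimension less than $c$. So this preimage is empty. This proves the first claim, and shows that $F^{\geq c}$ is a final object of $\cT_c/F$. Hence $F^{(c)}\to F^{\geq c}$ is a local equivalence. Both constructions commute with filtered colimits.
\end{proof}

It follows that, for a section $s$ of a Thom sheaf $F$ over $U$, the points at which the value of $s$ lies in $F^{\geq c}$ form an open subset. Over this subset $s$ is a section of $F^{\geq c}$.

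A {\it stage\/} of $E$ is a map $P\to E_n$ with $P\in\cT_0$. A morphism to a {\it later stage\/} $P'\to E_{n+r}$ is a compatible map $P\w T^r\to P'$. The stages form a filtered category, and $E$ is the colimit of the compact spectra $\Sigma_T^{\infty-n}P$ over it.

Consider a stage with $P=V/(V-Z)\in\cT_c$, and a point $b\in Z(K)$ with $K/k$ finite. We call $b$ {\it persistent of excess $c-n$\/} if for no $r\geq0$ the image of $(b,0)\in(P\w T^r)(K)$ lies in $E_{n+r}^{\geq c+r+1}(K)$.

\begin{thm}\label{criterion}
For a Thom spectrum $E$ and $e\in\Z$ the following are equivalent:
\begin{enumerate}
\item $E\in f_eSH(k)$;
\item $E$ has no persistent point of excess less than $e$;
\item for each stage $P\to E_n$ there is $r$ such that $P\w T^r\to E_{n+r}$ lands in $E^{\geq e}$;
\item $E^{\geq e}\to E$ is a stable motivic equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Let $b$ be persistent of excess $c-n<e$, in a stage $P=V/(V-Z)$. Take any later stage $P\w T^r\to P'=V'/(V'-Z')$, given by a germ $\phi$. By Lemma~\ref{codim} and persistence, $\phi(b,0)$ lies on a component $\zeta$ of $Z'$ of codimension exactly $c+r$.

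Recall that $\widetilde H^{2a,a}(V'/(V'-Z'),\Z)$ is the Chow group of cycles of codimension $a$ in $V'$ supported on $Z'$, compatibly with pullback (see~\cite[Lecture~19]{MVW}). The class of $\zeta$ thus gives the second arrow in
\begin{equation}\label{nonzero}
\Sigma_T^{\infty-n}P\to\Sigma_T^{\infty-n-r}P'\to\Sigma_T^{c-n}H\Z.
\end{equation}
The composite is $\phi^*[\zeta]$, an element of the free Abelian group on the components of $Z$ of codimension $c$. The set $\phi^{-1}(\zeta)$ is nonempty and lies in $Z\times0$, so it has pure codimension $c+r$. Multiplicities of proper intersections on smooth varieties are positive~\cite[Proposition~8.2]{F}. Hence~\eqref{nonzero} is nonzero, for every later stage.

Suppose $E\in f_eSH(k)$. Then $\Sigma_T^{\infty-n}P\to E$ factors through a compact object $E'$ of $f_eSH(k)$, and $E'\to E$ factors through a later stage. Passing to a still later stage, we find that the first arrow of~\eqref{nonzero} factors through $E'$. Motivic cohomology vanishes in negative weights and $c-n<e$, so every map $E'\to\Sigma_T^{c-n}H\Z$ is zero. This is a contradiction.

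$(2)\Rightarrow(3)$. Suppose (3) fails for $V/(V-Z)\to E_n$. The points $v\in V$ such that $(v,0)$ maps into $E_{n+r}^{\geq n+r+e}$ form an open subset which grows with $r$ and is never all of $V$. By quasi-compactness some closed point lies in none of these subsets. Let $s\in E_n(K)$ be its image, and let $s_r\in E_{n+r}(K)$ be the image of $(s,0)$.

Write $\cd(s_r)$ for the largest $a$ with $s_r\in E_{n+r}^{\geq a}(K)$. The sequence $\cd(s_r)-n-r$ is nondecreasing and stays below $e$. Replacing $s$ by some $s_r$, we may assume it is constant. Put $c=\cd(s)$ and lift $s$ to a $K$-point of a stage in $\cT_c$. This point is persistent of excess less than $e$.

$(3)\Rightarrow(4)$. The stages of $E^{\geq e}$ are cofinal among those of $E$.

$(4)\Rightarrow(1)$. Let $Z\subset V$ have codimension at least $c$. As $k$ is perfect, $Z$ has a finite filtration by closed subsets with smooth differences. By homotopy purity~\cite{MV}, $\Sigma_T^\infty V/(V-Z)$ is an iterated extension of Thom spectra of vector bundles of rank at least $c$. So it lies in $f_cSH(k)$, and therefore $E^{\geq e}\in f_eSH(k)$.
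\end{proof}

\begin{thm}\label{main}
Let $E$ be a Thom spectrum, $X$ a simplicial sheaf and $r\geq0$. The bispectrum $\Omega^r_{S^1\w\Gm^{\w1}}(M^\G_{T^r\w E}(X)_f)$ is motivically fibrant and represents $X_+\w E^{\geq-r}$. It represents $X_+\w E$ for every $X$ if and only if $E\in f_{-r}SH(k)$.
\end{thm}

\begin{proof}
By Lemma~\ref{codim}, $(T^r\w E)^\natural\simeq(T^r\w E)^{\geq0}=T^r\w E^{\geq-r}$. So the first assertion follows from Theorem~\ref{general}. Sufficiency in the second is Theorem~\ref{criterion}. For necessity take $X=pt$ and use $E^{\geq-r}\in f_{-r}SH(k)$.
\end{proof}

\begin{ex}
The effectivity criterion is special to Thom spectra. Put $E_0=*$ and $E_n=S^1\w\Gm^{\w1}\w T^{n-1}$ for $n>0$. This spectrum of simplicial sheaves represents the motivic sphere. Yet $M_E(X)=*$, because all supports in $E_n$ have pure codimension $n-1$.
\end{ex}

\begin{ex}\label{quadric}
The introduction of~\cite{EHKSY} suggests replacing finite supports by proper ones for Thom spectra of negative rank. This cannot work for all of them. Let $Q$ be the complement of the diagonal in $\PP^1\times\PP^1$. It is affine, and the first projection $p\colon Q\to\PP^1$ is an affine line bundle. For $O\subset Q$ open, pairing with $c_1(p^*\mathcal O(1))$ gives a homomorphism
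\[\Hom_{SH(k)}(S_T,\Sigma_T^{\infty-1}O_+)\to\Z.\]
It is onto for $O=Q$. It is zero when $O$ is the complement of a fiber of $p$ over a closed point, since the Chern class is then torsion. A map from a proper $k$-scheme to $Q$ has finite image, so it lands in such an $O$. Thus no assignment of classes to proper schemes over $Q$ which is natural in open subsets of $Q$ can generate $\Hom_{SH(k)}(S_T,\Sigma_T^{\infty-1}Q_+)$.
\end{ex}

\section{Fibrant replacements of Thom spectra}

We finish with the $\PP^1$-spectra of~\cite{GN}. For a Thom spectrum $E$, let $E[j]$ be the shift with $E[j]_n=E_{j+n}$. The spectra $\Theta^\infty(E)$ and $\Fr^E(S_T)$ have spaces
\[\Theta^\infty(E)_j=\colim_m\uhom(\PP^{\w m},E_{j+m})=\Fr^{E[j]}(S^0),\qquad\Fr^E(S_T)_j=\Fr^{T^j\w E}(S^0).\]
The superscript $f$ denotes a levelwise local fibrant replacement.

The Additivity Theorem of~\cite[Section~2]{GN} says that the $\Gamma$-space
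\[K\mapsto\uhom(\PP^{\w l},C_*\Fr(P\w K))\]
is special for all $l\geq0$ and all $P\in\cT_0$, with no condition on the support. Taking filtered colimits, $K\mapsto C_*\Fr^E(K)$ is special for every Thom spectrum $E$.

\begin{thm}\label{levels}
Let $E$ be a Thom spectrum and $i\geq0$. Then $C_*\Theta^\infty(E)^f$ is stably equivalent to $E$. It is motivically fibrant starting from level $i$ if and only if $E\in f_{1-i}SH(k)$. In this case $C_*\Fr^E(S_T)^f$ is also motivically fibrant starting from level $i$ and represents $E$.
\end{thm}

\begin{proof}
Let $\Theta^m(E)_j=\uhom(\PP^{\w m},E_{j+m})$. The bonding maps of $\Theta^{m}(E)$ and of $\Theta^{m+1}(E)$ both factor through the evaluation maps $\Theta^{m+1}(E)_j\w\PP^{\w1}\to\Theta^m(E)_{j+1}$. So the two spectra define interleaved directed systems in $SH(k)$, and $E\to C_*\Theta^\infty(E)^f$ is a stable equivalence. The maps~\eqref{alpha}, which are defined for every spectrum, give
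\[\gamma_j\colon C_*\Theta^\infty(E)_j\to\Omega^\infty_{S^1}\omega(E[j]).\]
These form a map under $E$ to the fibrant replacement of $E$. Fibrancy from level $i$ therefore means that $\gamma_j$ is a local equivalence for all $j\geq i$.

Suppose $E\in f_{1-i}SH(k)$. By Theorem~\ref{criterion}(3), replacing $E$ by $E^{\geq1-i}$ changes neither $\Theta^\infty(E)$ nor $\Fr^E(S_T)$. Having done so, let $j\geq i$ and let $E'$ be $E[j]$ or $T^j\w E$. Each $E'_m$ has codimension at least $m+1$, so $C_*\Fr^{E'}(S^0)$ is locally connected by Corollary~\ref{connected}. By Segal's theorem~\cite{S} it is locally equivalent to $\Omega_{S^1}^\infty M_{E'}(pt)_f$. By Theorem~\ref{loops} and Lemma~\ref{strict} the latter is $\Omega_{S^1}^\infty\omega(E')$. Thus $\gamma_j$ is a local equivalence. Since~\eqref{alpha} respects assembly maps, $C_*\Fr^E(S_T)^f$ agrees from level $i$ with $(\Omega_{S^1}^\infty\omega(T^j\w E))_j$, which is fibrant and represents $E$.

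Suppose $E\notin f_{1-i}SH(k)$. By Theorem~\ref{criterion} there is a persistent point $b\in Z(K)$ in a stage $V/(V-Z)\to E_n$ from $\cT_c$, with $j:=n-c\geq i$. For connected $U$ and $s\in\Theta^\infty(E)_j(U)$, put $\delta(s)=0$ if $s$ lies in $\Theta^\infty(E^{\geq1-j})_j(U)$, and $\delta(s)=1$ otherwise.

Represent $s$ by a germ $\phi$ on $\A^m_U$ with values in a stage $V'/(V'-Z')\to E_{j+m}$. By Lemma~\ref{codim} it avoids the components of $Z'$ of codimension less than $m$. The preimage of those of codimension $m$ has pure codimension $m$ and is finite over $U$. So it is either empty or surjects onto $U$. Hence $\delta$ is compatible with all pullbacks, and it defines a function on the monoid $\pi_0C_*\Theta^\infty(E)_j(K)$. Addition in this monoid is disjoint union of supports, so $\delta(s+s')=\max(\delta(s),\delta(s'))$.

Near $b$, choose a chart whose last $N-c$ coordinates are quasi-finite on $Z$. Their fiber through $b$ is \'etale over $\A^c_K$ and meets $Z$ in a finite set. Its germ at $b$ gives $s\in\Phi_cE_n(K)$, and $\delta(s)=1$ by persistence. So $s$ has no inverse in the monoid. But $\gamma_j$ underlies a map of $S^1$-spectra, and hence induces a homomorphism from this monoid to a group. Therefore $\gamma_j$ is not a local equivalence.
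\end{proof}

\begin{rem}
The third model $C_*\Theta^\infty_{sym}(E)^f$ of~\cite[1.2]{GN} does need a hypothesis on the symmetric group actions. Take $E_n=\{1,\ldots,n\}_+\w T^n$ with the diagonal action. Then $\Theta^\infty_{sym}(E)_j=\Fr((\mathbb N\sqcup\{1,\ldots,j\})_+\w T^j)$. For $j\geq1$ its Suslin complex is locally the infinite loop space of a wedge of copies of $T^j$, and the adjoint bonding map misses the summand labelled $j+1$. So this model is not fibrant from any level.
\end{rem}

\appendix
\section{Technical lemmas}

For a rational function $g$ on a smooth projective curve over an algebraically closed field, $\deg g$ denotes the degree of its divisor of poles.

\begin{lem}\label{height}
Let $B$ be an affine $k$-scheme of finite type, $Y\to\A^n\times B$ a separated quasi-finite map and $f\in\mathcal O(Y)$. There is a constant $C$ with the following property. If $K$ is the function field of a curve over an algebraically closed extension $\kappa$ of $k$, and $y\in Y(K)$ lies over a point of $B(\kappa)$, then $\deg f(y)\leq C\max_j\deg x_j(y)$.
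\end{lem}

\begin{proof}
By Noetherian induction, $\A^n\times B$ is a finite union of subschemes $D\cap\{a\ne0\}$, with $D$ closed and integral, over each of which $Y$ is finite. Over such a subscheme $f$ satisfies a monic equation with coefficients $b_l/a^s$, where $a$ and the $b_l$ are polynomials in $x_1,\ldots,x_n$ over $\mathcal O(B)$. At each place of $K$, the order of the pole of $f(y)$ is at most the largest order of a pole of these coefficients. Hence
\[\deg f(y)\leq\sum_l(\deg b_l(y)+s\deg a(y)).\]
The right side is at most a constant multiple of $\max_j\deg x_j(y)$.
\end{proof}

\begin{lem}\label{projection}
Let $X$ be smooth, affine and irreducible of dimension $d$ over an infinite field $k$. Let $Z\subset X$ be closed and nowhere dense, and let $x\in Z$. There is a finite map $\pi\colon X\to\A^d$, \'etale at $x$, such that $k(\pi(x))=k(x)$ and $Z\cap\pi^{-1}(\pi(x))=\{x\}$.
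\end{lem}

\begin{proof}
Embed $X$ in $\A^N$ and choose a closed specialization $x_0$ of $x$. A general linear map $\pi\colon\A^N\to\A^d$ is finite on $X$ and \'etale at $x_0$. Let $\xi\in X(\bar k)$ lie over $x_0$. For $z\in Z(\bar k)$ different from $\xi$, the equation $\pi(z)=\pi(\xi)$ imposes $d$ independent conditions on $\pi$. Since $\dim Z<d$, a general $\pi$ satisfies none of these equations. As $k$ is infinite, such a $\pi$ exists over $k$.

Each geometric fiber of the finite map $\pi|_Z$ over $\pi(x_0)$ is then a single reduced point. By Nakayama's lemma $\pi|_Z$ is a closed embedding over a neighborhood of $\pi(x_0)$, and this neighborhood contains $\pi(x)$.
\end{proof}

\end{document}
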